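\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\PG{\mathsf{PG}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cM{{\mathcal M}}
\newcommand\cC{{\mathcal C}}
\newcommand\one{\mathbf{1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hemisystems of Elliptic Quadrics of Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
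\subjclass[2020]{05B25 (primary), 05E30, 51A50 (secondary)}
\keywords{Hemisystem, $m$-ovoid, tight set, Singer difference set}

\begin{abstract}
We construct $m$-ovoids of elliptic quadrics of arbitrarily large rank whose parameters are not
attained by the known examples, all of which come from field reduction. In particular, for every odd
prime power $q$ and every $n=3^k$ with $k\ge1$, the quadric $\cQ^-(2n-1,q)$ has a set of points
containing exactly half of each generator. For $q\equiv1\pmod4$, the same construction gives in every
dimension $3^k$ a partition of the Singer difference set of the kind asked for by Momihara and Xiang.
In dimensions $9$ and $27$ we show that this condition on $q$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$m$-ovoid} of a finite polar space is a set of points that meets every generator in $m$
points. The $m$-ovoids of elliptic quadrics yield two-weight codes and strongly regular graphs, and
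the basic problem is to decide which values of $m$ occur. Put $\theta_j=(q^j-1)/(q-1)$, so that a
generator of $\cQ^-(2n-1,q)$ has $\theta_{n-1}$ points. We call a $\frac12\theta_{n-1}$-ovoid of this
quadric a \emph{hemisystem}.\footnote{The word is also used for sets of generators, as in \cite{LN}.
Our hemisystems are always sets of points.} Segre \cite{Segre} proved that for odd $q$ every nontrivial
$m$-ovoid of $\cQ^-(5,q)$ is a hemisystem. Cossidente and Penttila \cite{CPe} constructed one for each
odd $q$, and further families appear in \cite{BGR,BLMX,KNS}. Much less is known in rank at least $3$.
There is a lower bound on $m$ \cite{BKLP} and a congruence for $m$ \cite{GMP}, and Cossidente and
Pavese \cite{CPa} have constructed \emph{relative} hemisystems of $\cQ^-(4r+1,q)$, in which a
hyperplane is omitted. However, as Gavrilyuk, Metsch and Pavese \cite[Section 1]{GMP} record, all known
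nontrivial $m$-ovoids of elliptic quadrics of rank at least $3$ are obtained by the field reduction of
Kelly \cite{Kelly}. Up to complementation, each of them contains less than a fraction $1/q$ of the
points. We construct what are, to our knowledge, the first hemisystems beyond rank $2$.

\begin{theorem}\label{main}
Let $q$ be an odd prime power and let $n=3^k$ with $k\ge1$. Then $\cQ^-(2n-1,q)$ has a hemisystem and
$\cQ^+(2n-1,q)$ has a $\frac{q^{n-1}+1}{2}$-tight set, each admitting $\mathsf{PSL}(2,q^{2n/3})$.
\end{theorem}

The case $k=1$ is due to Cossidente and Penttila \cite{CPe} and to Bruen and Drudge \cite{BD}. For
suitable $q$ we also obtain new values of $m$ along a whole arithmetic progression of ranks.

\begin{theorem}\label{main2}
Let $q\equiv5,9\pmod{12}$ and let $n$ be an odd multiple of $3$. Then $\cQ^-(2n-1,q)$ has a
$\frac{q^{n-3}(q+1)}{2}$-ovoid and $\cQ^+(2n-1,q)$ has a $\frac{q^{n-3}(q^2-1)}{2}$-tight set.
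\end{theorem}

Our starting point is the idea of Bamberg, Lee, Momihara and Xiang \cite{BLMX}. They selected half of
$\cQ^-(5,q)$ by means of a partition of a conic found in \cite{FMX}, and transferred its character
values to the larger space with Gauss sums. That partition attaches signs to the nonzero singular
vectors of a ternary quadratic form, in such a way that the Fourier transform of the resulting function
is again supported on singular vectors. We call such a choice of signs, in any dimension, a
\emph{signing}. In odd dimension a signing amounts to a special partition of the Singer difference set
(Remark~\ref{rem:singer}). Momihara and Xiang \cite[Section 7]{MX} left open the problem of finding one
in an odd dimension greater than $3$. We find infinitely many, and show that they do not always exist.

\begin{theorem}\label{main3}
Let $q$ and $n\ge3$ be odd, and let $V$ be a nondegenerate quadratic space of dimension $n$ over $\F_q$.
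\begin{enumerate}[(i)]
\item If $n$ is a power of $3$ and $q\equiv1\pmod4$, then $V$ has a signing.
\item If $V$ has a signing, then $\lfloor n/4\rfloor(q-1)\equiv0\pmod8$. If moreover $n=5$, then $q$
is a square.
\end{enumerate}
In particular, for $n=9$ and $n=27$ a signing exists if and only if $q\equiv1\pmod4$.
\end{theorem}

In \cite{BLMX} the conic is defined over $\F_q$ and is used once. We use it repeatedly, over larger and
larger fields. Let $R$ be a ternary quadratic form over $K=\F_{q^b}$, and consider the quadric
$\Tr(R(x))=0$ over $\F_q$. It consists of the cone $R(x)=0$ and the level sets $R(x)=u$ with $u\ne0$ and
$\Tr(u)=0$. The partition of the conic over $K$ provides signs on the cone. Writing $u=z^2$ or
$u=\nu z^2$, with $\nu$ a nonsquare, we see that the level sets are indexed by the singular vectors of
two quadratic forms in $b$ variables. Signings of these two forms provide the remaining signs, and so a
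solution in dimension $b$ gives a solution in dimension $3b$.

Section~\ref{sec:prelim} expresses $m$-ovoids and tight sets in terms of the Fourier transform, and
Section~\ref{sec:conic} treats the conic. The construction and all existence proofs are in
Section~\ref{sec:construction}, and Theorem~\ref{main3}(ii) is proved in Section~\ref{sec:restrictions}.
We end with a comparison with the known examples and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quadrics and tight sets}
Throughout, $q$ is an odd prime power. A \emph{quadratic space} is an $\F_q$-space $V$ of dimension $d$
with a quadratic form $Q$ whose polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is nondegenerate. Its \emph{cone}
is $\cC=\{x\in V\colon Q(x)=0\}$.

Let $d=2n$. If $V$ is elliptic, then a generator is a totally singular subspace $U$ of dimension $n-1$,
and $U^\perp\cap\cC=U$. If $V$ is hyperbolic, a set $\cM$ of $i\theta_n$ points of $\cQ^+(2n-1,q)$ is
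\emph{$i$-tight} if, for every point $P$ of the quadric,
\[
|P^\perp\cap\cM|=\begin{cases}i\theta_{n-1}+q^{n-1},&\text{if $P\in\cM$,}\\
i\theta_{n-1},&\text{otherwise.}\end{cases}
\]
We need the following result only for Theorem~\ref{main2}.

\begin{theorem}[\cite{DDMR,FMX}]\label{thm:CL}
If $q\equiv5,9\pmod{12}$, then $\cQ^+(5,q)$ has a $\frac{q^2-1}{2}$-tight set.
\end{theorem}

\subsection{Gauss sums}
Let $\psi$ and $\eta$ be the canonical additive character and the quadratic character of $\F_q$, with
$\eta(0)=0$. The quadratic Gauss sum $G=\sum_t\eta(t)\psi(t)$ satisfies $G^2=\eta(-1)q$, and
$\sum_z\psi(cz^2)=\eta(c)G$ for $c\ne0$; see \cite[Chapters 5 and 6]{LiN}. Put
\[
\gamma(V)=\sum_{x\in V}\psi(Q(x)).
\]
If $Q=\sum_ic_ix_i^2$, then $\gamma(V)=\eta(c_1\cdots c_d)G^d$. This has the following consequences:
\begin{enumerate}[(i)]
\item $|\gamma(V)|^2=q^d$;
\item the two isometry classes of quadratic spaces of dimension $d$ have opposite values of $\gamma$;
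\item if $d=2n$, then $\gamma(V)=q^n$ for hyperbolic $V$ and $\gamma(V)=-q^n$ for elliptic $V$.
\end{enumerate}
Completing the square gives, for $t\in\F_q^*$ and $y\in V$,
\begin{equation}\label{eq:square}
\sum_{x\in V}\psi\bigl(tQ(x)+B(x,y)\bigr)=\eta(t)^d\,\gamma(V)\,\psi\bigl(-Q(y)/t\bigr).
\end{equation}

\subsection{Harmonic functions and signings}
The Fourier transform of $F\colon V\to\mathbb C$ is
\[
\widehat F(y)=\sum_{x\in V}F(x)\psi(B(x,y)).
\]
We write $\one_S$ for the characteristic function of $S$, and $\delta=\one_{\{0\}}$, so that
$\widehat\delta=1$. We say that $F$ is \emph{harmonic} if both $F$ and $\widehat F$ vanish outside
$\cC$. A \emph{signing} of $V$ is a harmonic function $F$ with $F(0)=0$ and $F(x)=\pm1$ for all nonzero
$x\in\cC$. Neither notion changes when $Q$ is multiplied by a nonzero scalar.

By the next lemma, it will be enough to compute character values at nonsingular vectors.

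\begin{lemma}\label{lem:selfdual}
If $F$ is harmonic, then $\widehat F(y)=\gamma(V)F(-y)$ and $F(ty)=\eta(t)^dF(y)$ for all $y\in V$ and
$t\in\F_q^*$.
\end{lemma}

\begin{proof}
Since $F$ vanishes outside $\cC$, we have $F(x)=F(x)\psi(tQ(x))$. Fourier inversion and
\eqref{eq:square} give
\begin{align*}
\widehat F(y)&=q^{-d}\sum_{z}\widehat F(z)\sum_x\psi\bigl(tQ(x)+B(x,y-z)\bigr)\\
&=\eta(t)^d\gamma(V)\,q^{-d}\sum_z\widehat F(z)\,\psi\bigl(-Q(y-z)/t\bigr).
\end{align*}
Only $z\in\cC$ contribute, and for these $-Q(y-z)=B(y,z)-Q(y)$. Inverting once more,
\[
\widehat F(y)=\eta(t)^d\gamma(V)\,\psi(-Q(y)/t)\,F(-y/t)=\eta(t)^d\gamma(V)F(-y/t).
\]
The case $t=1$ is the first assertion. Comparing it with general $t$ gives the second.
\end{proof}

The following is a form of the usual character criterion; compare \cite{BKLP} and
\cite[Result 2.2]{BLMX}.

\begin{lemma}\label{lem:criterion}
Let $d=2n\ge4$. Let $\cM$ be a set of points of the quadric, let $D$ be the set of nonzero vectors
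spanning them, and let $F=\one_D+c\delta$ with $c$ real.
\begin{enumerate}[(i)]
\item If $V$ is elliptic and $F$ is harmonic, then $\cM$ is an $m$-ovoid with $m=-c/(q-1)$.
\item If $V$ is hyperbolic, then $F$ is harmonic if and only if $\cM$ is $c$-tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be a generator. By Lemma~\ref{lem:selfdual} and $U^\perp\cap\cC=U$,
\[
-q^n\sum_{y\in U}F(y)=\sum_{y\in U}\widehat F(y)=|U|\sum_{x\in U^\perp}F(x)=q^{n-1}\sum_{x\in U}F(x).
\]
So $F$ sums to zero on $U$, that is, $c+(q-1)|\cM\cap U|=0$.

(ii) We have $\widehat F(0)=c+(q-1)|\cM|$, and $\widehat F(y)=c+q|\la y\ra^\perp\cap\cM|-|\cM|$ for
$y\ne0$. Hence $\cM$ is $c$-tight if and only if $\widehat F=q^nF$ on $\cC$. This holds for harmonic $F$
by Lemma~\ref{lem:selfdual}. Conversely, if it holds, then Parseval's identity
$\sum|\widehat F|^2=q^{2n}\sum|F|^2$ forces $\widehat F$ to vanish outside $\cC$.
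\end{proof}

\begin{corollary}\label{cor:half}
Let $d=2n\ge4$, let $F$ be a signing of $V$, and let $D=\{x\colon F(x)=1\}$. Then
$\one_D+\frac12(1+\gamma(V)/q)\delta$ is harmonic. The points spanned by the vectors of $D$ form a
hemisystem if $V$ is elliptic, and a $\frac{q^{n-1}+1}{2}$-tight set if $V$ is hyperbolic.
\end{corollary}

\begin{proof}
We have $\one_\cC=q^{-1}\sum_{t\in\F_q}\psi(tQ)$. By \eqref{eq:square}, its Fourier transform equals
$-\gamma(V)/q$ outside $\cC$. So $E=\one_\cC+(\gamma(V)/q)\delta$ is harmonic, and the function in the
statement is $(E+F)/2$. The set $D$ is $\F_q^*$-invariant by Lemma~\ref{lem:selfdual}. Now apply
Lemma~\ref{lem:criterion} with $c=(1\mp q^{n-1})/2$.
\end{proof}

\section{The starting point: signs on a conic in $\PG(2,q)$}\label{sec:conic}

The case $d=3$ of the next lemma is the partition of a conic from \cite[Theorem 3.7]{FMX} and
\cite[Section 3]{BLMX}, written in other coordinates. The same function is known as the cuspidal
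function on the nilpotent cone of $\mathfrak{sl}_2(\F_q)$; see \cite{Lusztig}. We include the short
proof.

\begin{lemma}\label{lem:conic}
Every quadratic space of dimension $2$ or $3$ has a signing.
\end{lemma}

\begin{proof}
For an anisotropic plane take $F=0$. A hyperbolic plane has two singular lines $U_1,U_2$ through the
origin, and $\widehat{\one_{U_j}}=q\one_{U_j}$. So $\one_{U_1}-\one_{U_2}$ is a signing.

In dimension $3$ we may scale $Q$ and assume that $Q(x)=x_1x_3-x_2^2$. A nonzero singular vector has the
form $s(u^2,uv,v^2)$, where the point $(u:v)$ of $\PG(1,q)$ is unique and $s\in\F_q^*$ is unique up to a
square factor. Define
\begin{equation}\label{eq:f}
f\bigl(s(u^2,uv,v^2)\bigr)=\eta(s),
\end{equation}
and let $f$ vanish on all other vectors. Summing over $s$ first, we obtain
\[
\widehat f(y)=G\sum_{(u:v)\in\PG(1,q)}\eta(y_3u^2-2y_2uv+y_1v^2).
\]
If $Q(y)\ne0$, the binary form on the right is nondegenerate. It then takes each nonzero value equally
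often on $\F_q^2$, so the sum is zero.
\end{proof}

\begin{remark}\label{rem:singer}
Let $n$ be odd, $N=\theta_n$, and $V=\F_{q^n}$ with $Q(x)=\Tr_{q^n/q}(x^2)$. Let $\omega$ be a primitive
element and $S=\{i\in\Z_N\colon\Tr_{q^n/q}(\omega^i)=0\}$ the Singer difference set. The points of the
quadric are the $\la\omega^i\ra$ with $i\in2^{-1}S$. A partition of $S$ into two parts chooses, for each
element of $2^{-1}S$, its even or its odd lift to $\Z_{2N}$. Let $X$ be the set of chosen lifts and put
$D_X=\bigcup_{i\in X}\omega^i\la\omega^{2N}\ra$. In our notation, the partitions sought in \cite{MX} are
those for which
\[
\psi_{\F_{q^n}}(\omega^cD_X)-\psi_{\F_{q^n}}(\omega^cD_{X+N})=
\begin{cases}\pm\gamma(V),&\text{if $c\bmod N\in2^{-1}S$,}\\0,&\text{otherwise.}\end{cases}
\]
Here $\psi_{\F_{q^n}}$ is the canonical additive character, and $\gamma(V)$ is the quadratic Gauss sum
of $\F_{q^n}$. By Lemma~\ref{lem:selfdual}, this condition says exactly that
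$\one_{D_X}-\one_{D_{X+N}}$ is a signing, and every signing of $V$ has this form.
\end{remark}

\section{New $m$-ovoids of $\cQ^-(2n-1,q)$}\label{sec:construction}

In this section $K=\F_{q^b}$, where $q^b\equiv1\pmod4$. We write $\Tr$ for the trace from $K$ to $\F_q$
and put $\Psi=\psi\circ\Tr$. Let $\eta_K$ and $G_K$ be the quadratic character and the quadratic Gauss
sum of $K$, and fix a nonsquare $\nu\in K$.

\subsection{Construction of harmonic functions by lifting}
Let $(W,R)$ be a quadratic space over $K$ of \emph{odd} dimension $a$. Regarding $W$ as an $\F_q$-space
with the form $Q=\Tr\circ R$, we obtain a quadratic space $V$ of dimension $ab$. The Fourier transforms
on $W$ and on $V$ coincide, and $\gamma(V)=\gamma(W)=\pm G_K^a$. Since $a$ is odd, replacing $R$ by
$\nu R$ changes the sign of $\gamma(V)$. Hence
\begin{equation}\label{eq:both}
\text{every quadratic space of dimension $ab$ over $\F_q$ arises in this way.}
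\end{equation}
For $c\in\{1,\nu\}$, let $K_c$ be the $\F_q$-space $K$ with the form $\Tr(cz^2)$. This is the case
$a=1$, and $\gamma(K_c)=\eta_K(c)G_K$.

\begin{construction}\label{con:lift}
Let $F_1$ and $F_\nu$ be harmonic functions on $K_1$ and $K_\nu$. Define $\phi\colon K\to\mathbb C$ by
\[
\phi(cz^2)=F_c(z)\quad(c\in\{1,\nu\},\ z\in K^*),\qquad \phi(0)=\frac{F_1(0)+F_\nu(0)}{2}.
\]
Put $\Delta=\frac12\bigl(F_1(0)-F_\nu(0)\bigr)$, and define a function on $V$ by
\[
F=\phi\circ R+\frac{\gamma(V)}{G_K}\,\Delta\,\delta .
\]
\end{construction}

Every $u\in K^*$ equals $cz^2$ for a unique $c\in\{1,\nu\}$, with $z$ unique up to sign. By
Lemma~\ref{lem:selfdual} we have $F_c(-z)=\eta(-1)^bF_c(z)=F_c(z)$, because $q^b\equiv1\pmod4$. So
$\phi$ is well defined. Note also that
\begin{equation}\label{eq:ratio}
\gamma(V)/G_K=\pm q^{b(a-1)/2}.
\end{equation}
All our existence results follow from the next theorem.

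\begin{theorem}\label{thm:lift}
The function $F$ of Construction~\ref{con:lift} is harmonic on $V$.
\end{theorem}

\begin{remark}
Pulling back subsets of a field along a quadratic form in an even number of variables is an established
source of strongly regular graphs; see \cite{FWXY}. For $a=3$, the computation below is an elementary
instance of the compatibility of the Fourier transform on a Lie algebra with induction from its tori,
which goes back to Springer \cite{Springer}. What we add is the use of harmonic functions on both tori
as the input, which allows the construction to be iterated.
\end{remark}

\subsection{Character values of the lifted function}
The Fourier transform of $\phi\circ R$ is given by the same formula in every odd dimension.

\begin{lemma}\label{lem:radial}
For every $\phi\colon K\to\mathbb C$ there is a function $\phi^\sharp\colon K\to\mathbb C$ such that,
for every quadratic space $(W,R)$ of odd dimension over $K$,
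\[
\widehat{\phi\circ R}\,(y)=\gamma(W)\,\phi^\sharp(R(y))\qquad\text{for all nonzero }y\in W.
\]
\end{lemma}

\begin{proof}
Expand $\phi(u)=\sum_{t\in K}A(t)\Psi(tu)$. The term $t=0$ contributes nothing to the transform at
$y\ne0$. Applying \eqref{eq:square} over $K$ to the other terms, we obtain the assertion with
\[
\phi^\sharp(u)=\sum_{t\in K^*}A(t)\,\eta_K(t)\,\Psi(-u/t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $y\in V$ with $Q(y)\ne0$, and write $u=R(y)=cz^2$ with $c\in\{1,\nu\}$. As $\Tr(cz^2)=Q(y)$, the
vector $z$ is nonsingular in $K_c$. Hence $F_c(z)=\widehat{F_c}(z)=0$. In particular,
$F(y)=\phi(u)=0$.

Since $\phi(0)-F_c(0)=-\eta_K(c)\Delta$, the function $w\mapsto\phi(cw^2)$ on $K_c$ equals
$F_c-\eta_K(c)\Delta\,\delta$. Lemma~\ref{lem:radial}, applied in dimension $1$, gives
\[
\eta_K(c)G_K\,\phi^\sharp(u)=\widehat{F_c}(z)-\eta_K(c)\Delta=-\eta_K(c)\Delta .
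\]
So $\phi^\sharp(u)=-\Delta/G_K$. Applying the same lemma to $W$, we conclude that
\[
\widehat F(y)=\gamma(V)\,\phi^\sharp(u)+\frac{\gamma(V)}{G_K}\,\Delta=0.\qedhere
\]
\end{proof}

Let us say that $d$ is \emph{good over $\F_q$} if every quadratic space of dimension $d$ over $\F_q$ has
a signing.

\begin{corollary}\label{cor:product}
Let $q^b\equiv1\pmod4$ and let $a$ be odd. If $b$ is good over $\F_q$ and $a$ is good over $\F_{q^b}$,
then $ab$ is good over $\F_q$.
\end{corollary}

\begin{proof}
By \eqref{eq:both} it suffices to treat a space $V$ as above. In Construction~\ref{con:lift} take
signings $F_1$ and $F_\nu$. Then $\phi(0)=\Delta=0$, so $\phi\circ R$ is harmonic on $V$. It takes the
values $\pm1$ where $Q(x)=0$ and $R(x)\ne0$, and it vanishes elsewhere.

Let $f$ be a signing of $W$ over $K$. Both $f$ and $\widehat f$ are supported on $\{x\colon R(x)=0\}$,
which lies in the cone of $V$. So $f$ is harmonic on $V$. It takes the values $\pm1$ where $R(x)=0$ and
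$x\ne0$, and it vanishes elsewhere. Therefore
\begin{equation}\label{eq:signing}
\phi\circ R+f
\end{equation}
is a signing of $V$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main3}(i)]
By Lemma~\ref{lem:conic}, the numbers $2$ and $3$ are good over every finite field of odd order. By
Corollary~\ref{cor:product}, if $b$ is good over $\F_q$ and $q^b\equiv1\pmod4$, then $3b$ is good over
$\F_q$.

For $q\equiv1\pmod4$ we start from $b=3$ and find that every $3^k$ is good. This is
Theorem~\ref{main3}(i). For arbitrary odd $q$ the congruence holds whenever $b$ is even. Starting from
$b=2$, we find that every $2\cdot3^k$ is good. Corollary~\ref{cor:half} now gives the hemisystems and
tight sets of Theorem~\ref{main}. The assertion about their groups is verified in
Theorem~\ref{thm:group}.
\end{proof}

If the two input functions have opposite values at the origin, then no signs are needed on the cone of
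$R$, and every odd $a$ may be used.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $n=3a$ and $b=6$. One of $K_1$ and $K_\nu$ is hyperbolic and the other is elliptic. Put
$c_0=(q^2-1)/2$. By Theorem~\ref{thm:CL} and Lemma~\ref{lem:criterion}(ii), the hyperbolic space carries
a harmonic function $\one_{D^+}+c_0\delta$. Since $6$ is good over $\F_q$, Corollary~\ref{cor:half} gives
a harmonic function $\one_{D^-}-c_0\delta$ on the elliptic space. Here $D^+$ and $D^-$ are sets of
nonzero vectors.

Use these two functions in Construction~\ref{con:lift}. Then $\phi(0)=0$, all values of $\phi$ lie in
$\{0,1\}$, and $\Delta=\pm c_0$. By Theorem~\ref{thm:lift} and \eqref{eq:ratio}, for one choice of sign
the function
\[
\one_D\pm q^{n-3}c_0\,\delta,\qquad D=\{x\in V\colon\phi(R(x))=1\},
\]
is harmonic on $V$. The set $D$ does not contain $0$, and it is $\F_q^*$-invariant by
Lemma~\ref{lem:selfdual}. By \eqref{eq:both} we may take $V$ to be elliptic or hyperbolic. In each case
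Lemma~\ref{lem:criterion} gives the stated parameter, since that parameter is nonnegative.
\end{proof}

\section{Restrictions on signings in odd dimension}\label{sec:restrictions}

We pass repeatedly to the quotient by a singular point and compare norms. This is the method used by
Gavrilyuk, Metsch and Pavese \cite{GMP} for weighted $m$-ovoids.

Let $d=2h+1$ and let $F$ be a real harmonic function on $V$. By Lemma~\ref{lem:selfdual}, $F(0)=0$ and
$F(tx)^2=F(x)^2$ for $t\ne0$. So $F(P)^2$ makes sense for a projective point $P$, and we put
$\|F\|^2=\sum_PF(P)^2$. The quadric has $\theta_{2h}$ points. If $h\ge1$ and $e$ is a nonzero singular
vector, then $\theta_{2h-1}$ of them lie in $e^\perp$.

\begin{lemma}\label{lem:quotient}
Let $e$ be a nonzero singular vector. On the quadratic space $V'=e^\perp/\la e\ra$ define
$F'(x+\la e\ra)=\sum_{t\in\F_q}F(x+te)$. Then $F'$ is harmonic, and
\[
\|F\|^2+\|F'\|^2=(q+1)\sum_{P\subseteq e^\perp}F(P)^2 .
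\]
\end{lemma}

\begin{proof}
For $y\in e^\perp$ we have $Q(y+te)=Q(y)$ and
\[
\widehat{F'}(y+\la e\ra)=\sum_{x\in e^\perp}F(x)\psi(B(x,y))=\frac1q\sum_{t\in\F_q}\widehat F(y+te).
\]
So $F'$ and $\widehat{F'}$ vanish outside the cone of $V'$.

Define $H$ on all of $V/\la e\ra$ by the formula that defines $F'$. Its Fourier coefficients are the
numbers $\widehat F(y)$ with $y\in e^\perp$. By Parseval's identity and Lemma~\ref{lem:selfdual},
\[
\sum_{V/\la e\ra}H^2=q^{1-d}\sum_{y\in e^\perp}|\widehat F(y)|^2=q\sum_{y\in e^\perp}F(y)^2 .
\]
If $x\notin e^\perp$, then $Q(x+te)=Q(x)+tB(x,e)$ vanishes for exactly one $t$. Hence the left side
equals $\sum_{V'}F'^{\,2}+\sum_{V\setminus e^\perp}F^2$. Add $\sum_{e^\perp}F^2$ to both sides and divide
by $q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(ii)]
Define $s_0=0$ and $s_h=\theta_{2h-1}-s_{h-1}$. Suppose that $F$ is harmonic in dimension $2h+1$ and
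takes odd integer values on all nonzero singular vectors. We claim that $\|F\|^2/(q+1)$ is an integer
congruent to $s_h$ modulo $8$. This is trivial for $h=0$. For $h\ge1$, the value of $F'$ at a nonzero
singular vector is a sum of $q$ odd integers, so it is odd. Odd squares are congruent to $1$ modulo $8$,
so $\sum_{P\subseteq e^\perp}F(P)^2\equiv\theta_{2h-1}\pmod8$. The claim follows from
Lemma~\ref{lem:quotient} by induction.

We have $s_1=1$, and $s_h-s_{h-2}=q^{2h-2}+q^{2h-3}\equiv q+1\pmod8$ for $h\ge2$. Therefore
\[
s_h\equiv h+\lfloor h/2\rfloor(q-1)\pmod8 .
\]
Now let $F$ be a signing in dimension $n=2h+1$. Then
\[
\frac{\|F\|^2}{q+1}=\frac{\theta_{2h}}{q+1}=1+q^2+\dots+q^{2h-2}\equiv h\pmod8 .
\]
Since $\lfloor h/2\rfloor=\lfloor n/4\rfloor$, the required congruence follows.

Finally, let $n=5$. By Lemma~\ref{lem:quotient}, $\|F'\|^2=(q+1)\theta_3-\theta_4=q(q+1)$. Apply the
lemma again, to $F'$ and a nonzero singular vector $e'$ of $V'$. The quotient has no singular points,
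and $\la e'\ra$ is the only singular point perpendicular to $e'$. So $\|F'\|^2=(q+1)F'(e')^2$. Hence $q$
is the square of the integer $F'(e')$.
\end{proof}

\section{On groups and comparison with known examples}\label{sec:groups}

The last step of the recursion has a large group of symmetries.

\begin{theorem}\label{thm:group}
Let $n=3^k$ with $k\ge1$, and let $K=\F_{q^{2n/3}}$. The hemisystem and the tight set obtained from
\eqref{eq:signing}, with $a=3$ and $f$ as in \eqref{eq:f}, are stabilized by a group isomorphic to
$\mathsf{PSL}(2,K)$.
\end{theorem}

\begin{proof}
Identify $W$ with the symmetric $2\times2$ matrices over $K$. Then $R$ is a scalar multiple of the
determinant, and $f(s\,vv^{T})=\eta_K(s)$ for nonzero column vectors $v$. For $A\in\mathsf{SL}(2,K)$, the
map $X\mapsto AXA^{T}$ preserves both $R$ and $f$. So it preserves $Q$ and the signing
\eqref{eq:signing}. This map is scalar only for $A=\pm I$.
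\end{proof}

According to \cite[Section 1]{GMP}, the known nontrivial $m$-ovoids of $\cQ^-(2n-1,q)$ with $n\ge4$ are
obtained, up to complementation, by field reduction from
\begin{itemize}
\item an $m'$-ovoid of $\cQ^-(2r+1,q^e)$, where $n=e(r+1)$ and $m=m'\theta_e$;
\item an $m'$-ovoid of $\mathsf H(2r,q^{2e})$, where $n=e(2r+1)$ and $m=m'\theta_{2e}$,
\end{itemize}
with $e\ge2$ in both cases. As $m'$ is at most the number of points of a generator, any such reduction
has $m\le\theta_{n-e}\le\theta_{n-2}$. On the other hand, for $q\ge3$,
\[
\theta_{n-2}<\frac{q^{n-2}}{q-1}<\frac{q^{n-3}(q+1)}{2}\le\frac{\theta_{n-1}}{2}.
\]
So for $n>3$, neither the $m$-ovoids of Theorems~\ref{main} and~\ref{main2} nor their complements have
the parameters of such a reduction. The smallest new hemisystem is a $1640$-ovoid of $\cQ^-(17,3)$.

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item Let $D$ be the set of vectors of one of our $m$-ovoids, and put $\ell=m(q-1)$. By
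Lemma~\ref{lem:selfdual}, the nontrivial character values of $D$ are $\ell$ and $\ell-q^n$. So
$\Cay(\F_q^{2n},D)$ is strongly regular with parameters
\[
\bigl(q^{2n},\ \ell(q^n+1),\ \ell^2+3\ell-q^n,\ \ell^2+\ell\bigr).
\]
\item The sections $\cQ(2n-2,q)$ and $\cQ^+(2n-3,q)$ of $\cQ^-(2n-1,q)$ also have rank $n-1$. Hence
Theorems~\ref{main} and~\ref{main2} give $m$-ovoids of these quadrics with the same values of $m$.
\end{enumerate}
\end{remark}

\section{Open problems}

We have not determined all dimensions in which a signing exists. The following table shows what
Lemma~\ref{lem:conic} and Theorem~\ref{main3} give for some small odd $n$.

\begin{center}
\begin{tabular}{c|c|c}
$n$&Necessary condition on odd $q$&Existence under this condition\\
\hline
$3$&none&yes\\
$5$&$q$ is a square&open\\
$7,\ 13,\ 15$&$q\equiv1\pmod8$&open\\
$9,\ 27$&$q\equiv1\pmod4$&yes\\
$11$&$q\equiv1\pmod4$&open\\
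$17,\ 19$&none&open\\
$81$&none&yes if $q\equiv1\pmod4$
\end{tabular}
\end{center}

For $q\equiv3\pmod4$ a signing in odd dimension is an odd function, whereas $\phi\circ R$ is even. So
our method cannot produce signings of odd dimension over these fields. Square orders are of particular
interest. By Corollary~\ref{cor:product} with $b=2$, a signing in odd dimension $n$ over $\F_{q^2}$ gives
a hemisystem of $\cQ^-(2n-1,q)$, and Theorem~\ref{main3}(ii) imposes no restriction over $\F_{q^2}$. We
know of no nontrivial $m$-ovoid of $\cQ^-(2n-1,q)$ for a prime $n\ge5$, so the first case to decide is
the following.

\begin{problem}
Is there an odd $q$ for which a quadratic space of dimension $5$ over $\F_{q^2}$ has a signing? More
generally, does $\cQ^-(9,q)$ have a hemisystem for some odd $q$?
\end{problem}

\end{document}
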